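\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\newcommand{\Sp}{\mathbb{S}^{2}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\begin{document}

\title{Delensing Spin Random Fields:\\ There Is No Floor for Primordial $B$-Modes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a spin 2 random field on the sphere which is displaced along the gradient of an unknown random potential and then observed in white noise of level $\sigma$. This is the standard model for gravitational lensing of CMB polarization. Lensing turns $E$-modes into $B$-modes, and it has been an open question whether this sets a floor on the detection of primordial gravitational waves. We prove that it does not. If the unlensed spectrum is damped and the potential has spectrum $l^{-\gamma+o(1)}$ with $\gamma>5$, then one lensed map recovers the unlensed field with error $\sigma$, up to a power of $\log(1/\sigma)$. For every $\gamma>4$ the error is at most a power of $\sigma$. The $B$-modes need not be small, and missing observations are allowed. For $\gamma>5$ the least detectable tensor-to-scalar ratio is therefore $\sigma^{2}$, up to logarithmic factors. We also show that a logarithmic loss in estimation cannot be avoided, and that a curl component in the displacement makes the loss polynomial.

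\begin{itemize}
\item Keywords and Phrases: Spin Random Fields, CMB Polarization, Gravitational Lensing, $E$ and $B$ Modes, Random Deformations, Detection Thresholds
\end{itemize}
\end{abstract}

\section{Introduction}

Inference for random fields on the sphere has been driven in large part by observations of the Cosmic Microwave Background (CMB). High-frequency asymptotics for needlet spectral estimators were developed for scalar fields in \cite{bkmp,fg}. Geller, Lan and Marinucci \cite{glm} treated polarization, which is a spin 2 field, allowing for gaps and noise. Their main motivation was the search for $B$-modes, the signature of primordial gravitational waves. They estimated the total spectrum of $E$- and $B$-modes, and they left for later work both the separation of the two and the analysis of lensing data. Mixed needlets \cite{gm} give access to the two components of the observed field.

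The observed $B$-modes, however, are not the primordial ones. Matter along the line of sight deflects the radiation, and this random deformation converts part of the much larger $E$-modes into $B$-modes \cite{zs,lc}. The effect does not decrease as detectors improve. It has to be removed, by a procedure called \emph{delensing}, although the deformation is unknown and only one sky is available.

How far this can go has been debated since 2002. Knox and Song \cite{ks} and Kesden, Cooray and Kamionkowski \cite{kck} found that the quadratic estimator of \cite{ho} leaves a positive floor even without noise. Hirata and Seljak \cite{hs,sh} went below that floor with likelihood methods. They argued, by counting equations and unknowns, that noiseless reconstruction should be exact when the unlensed $B$-modes vanish. They also stated in \cite{sh} that the existence of a fundamental limit was open, even without foregrounds and with a pure gradient deflection. Later support for the absence of a limit comes from forecasts and simulations \cite{smith,carron,maw}; we are not aware of a proof, or of a proved rate. On the mathematical side, the closest results are those of Anderes and Stein \cite{as} and Anderes and Chatterjee \cite{ac}, who recover a regular deformation from the small-scale structure of a rough field. For the CMB the roles are reversed: diffusion damping makes the field smooth, and the deformation is rough.

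In this paper we settle the question for the fully nonlinear model on the sphere. Let $P$ be the unlensed field, and let $\sigma$ be the noise level. For damped polarization spectra and the lensing spectra of physical interest, we construct an estimator such that, with probability tending to one,
\begin{equation*}
\sup_{\Sp}|\widehat{P}-P|\leq \sigma \log ^{C}(1/\sigma ).
\end{equation*}
Up to the logarithm, this is the accuracy available in a universe without lensing. We do not assume that the unlensed $B$-modes vanish or are small. Thus three unknown fields ($E$, $B$ and the potential) are determined by two observed ones, which no counting argument would suggest.

The paper is organized as follows. Section 2 explains the mechanism informally. Section 3 derives an identity for lensing on the sphere, and Section 4 introduces the random model. Section 5 contains the estimator and the main result, Theorem \ref{main}. Section 6 deals with detection and spectral estimation, and Section 7 with lower bounds. We write $C,c$ for positive constants which may change from line to line, and $a\lesssim b$ for $a\leq Cb$.

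\section{Motivations}

In a flat approximation, the lensed field is $F(x)=P(x+\nabla \varphi (x))$, where $P=(Q,U)$ is the pair of Stokes parameters and $\varphi $ is the lensing potential. On very small scales $P$ is almost linear, so the fine structure of $F$ comes from $\nabla \varphi $. This fact underlies the gradient inversion methods of \cite{sz,hsmf}, which use it to estimate the lens. We use it to identify $P$.

Suppose that another pair $(P^{\prime },\varphi ^{\prime })$ produces the same $F$. Where the fields are locally invertible, we get $\nabla \varphi ^{\prime }=T(x,\nabla \varphi )$ for a \emph{smooth} map $T(x,p)$. The left-hand side has no curl. The second derivatives of $\varphi $ are too rough to satisfy a relation with smooth coefficients, except for the symmetry of the Hessian. Hence $\partial T/\partial p$ must be a multiple of the identity. In the plane this leaves translations and dilations, and on the sphere the curvature will exclude these too.

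The same constraint is stable under noise. It can be tested through integrals $\int H(x,F(x))dx$, and these can be estimated with error $\sigma $, although $F$ itself cannot. The rest of the paper makes these two observations rigorous.

\section{Geometric Background}

We represent a spin 2 field as a map $P$ from $\Sp\subset \mathbb{R}^{3}$ into the symmetric traceless $3\times 3$ matrices, with $P(x)x=0$. In a tangent frame, $P(x)$ is identified with $Q+iU$. The space of square integrable fields is the orthogonal sum of the real $(2l+1)$-dimensional spaces of $E$- and $B$-modes of degree $l\geq 2$; see \cite{glm,gm}. We write $P_{lE},P_{lB}$ for the components of $P$, and $\Pi _{K}$ for the projection on degrees $l\leq K$. The entries of $\Pi _{K}P$ are polynomials of degree at most $K+2$. A field of pure degree $l$ has $C^{j}$ norm at most $C_{j}l^{j+1/2}$ times its $L^{2}$ norm.

For $p\in T_{x}\Sp$, let $R=\exp (px^{\top }-xp^{\top })$, so that $Rx=\exp _{x}p$. The \emph{lift} of $P$ is
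\begin{equation*}
\cP(x,p):=R^{\top }P(\exp _{x}p)R ,
\end{equation*}
that is, the value of $P$ at $\exp _{x}p$, parallel transported back to $x$. Lensing by a vector field $d$ is the operator $\Lambda _{d}P(x):=\cP(x,d(x))$; see \cite{cc}. The lifts of $P^{\prime }$ and $Z$ are denoted by $\cP^{\prime }$ and $\cZ$.

For a map defined on the tangent bundle, the subscript $p$ denotes the derivative along the fibre. The symbol $\nabla $ denotes the covariant derivative in $x$, with $p$ moved by parallel transport. We write $\wedge $ for the area form. For $\rho =|p|$ with $\sin \rho \neq 0$, put
\begin{equation*}
w(p):=\tan (\rho /2)\frac{p}{\rho },\qquad A(p):=\frac{pp^{\top }}{\rho ^{2}}+\rho \cot \rho \Big( I-\frac{pp^{\top }}{\rho ^{2}}\Big) .
\end{equation*}
The point of the next result is that the fields do not appear in its conclusions.

\begin{proposition}
\label{geom}Let $P,P^{\prime },Z$ be smooth spin 2 fields.

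(i) Suppose that $\cP(x,p)=\cP^{\prime }(x,T(x,p))$ on an open set, where $T(x,p)\in T_{x}\Sp$ is smooth, $\sin |p|\sin |T|\neq 0$ and $\cP_{p}^{\prime }(x,T)$ is invertible. Then
\begin{equation}
\left[ A(T)-T_{p}A(p)+\nabla T\right] \left( w(T)-w(p)\right) =0.  \label{id}
\end{equation}

(ii) Where $\sin |p|\neq 0$ and $\cP_{p}$ is invertible, $V:=-\cP_{p}^{-1}\cZ$ satisfies
\begin{equation}
\left[ dA(p)V-V_{p}A(p)+\nabla V\right] dw(p)V=0.  \label{idlin}
\end{equation}
\end{proposition}

\begin{proof}
Move $x$ with velocity $e$, keeping $\exp _{x}p$ fixed. The Jacobi field along $t\mapsto \exp _{x}(tp)$ has tangential component $(1-t)e_{\parallel }$ and normal component $e_{\perp }\sin (\rho (1-t))/\sin \rho $. Hence $p$ has covariant velocity $-A(p)e$, and the geodesic sweeps out area at rate $e_{\perp }\tan (\rho /2)=w(p)\wedge e$. Holonomy rotates a spin 2 quantity by twice the enclosed area, so
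\begin{equation*}
\nabla _{e}\cP-\cP_{p}A(p)e=\pm 2i\,(w(p)\wedge e)\,\cP,
\end{equation*}
with a sign fixed by the conventions. The same formula holds for $\cP^{\prime }$. By the chain rule and subtraction,
\begin{equation*}
\cP_{p}^{\prime }\left[ A(T)-T_{p}A(p)+\nabla T\right] e=\pm 2i\,\big((w(p)-w(T))\wedge e\big)\,\cP.
\end{equation*}
The choice $e=w(T)-w(p)$ gives (\ref{id}). For (ii), take $P^{\prime }=P+sZ$. The implicit function theorem gives $T=p+sV+O(s^{2})$, and (\ref{idlin}) is the coefficient of $s^{2}$ in (\ref{id}).
\end{proof}

\section{Lensed Spin Random Fields}

We observe, on an open set $\Omega \subseteq \Sp$,
\begin{equation}
Y=F+\sigma W,\qquad F:=\Lambda _{\nabla \varphi }P.  \label{model}
\end{equation}
Here $W$ is spin 2 Gaussian white noise, $P,\varphi ,W$ are independent, and $\sigma \rightarrow 0$ is known. The deformation is $\Phi (x):=\exp _{x}\nabla \varphi (x)$. It need not be injective, but it is onto, being homotopic to the identity.

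\begin{condition}
\label{condP}The field $P$ is centred, Gaussian, isotropic and not identically zero. Its $E$ and $B$ coefficients are independent, with variances $C_{lE},C_{lB}=O(l^{-\alpha })$ for some $\alpha >6$.
\end{condition}

\begin{condition}
\label{condphi}The potential $\varphi $ is a centred, Gaussian, isotropic scalar field, with angular power spectrum $C_{l\varphi }=l^{-\gamma +o(1)}$ for some $\gamma >4$.
\end{condition}

\begin{condition}
\label{damp}(Damping) $C_{lE}+C_{lB}=O(\exp (-l^{a}))$ for some $a>0$.
\end{condition}

\begin{remark}
Condition \ref{damp} describes diffusion damping. The restriction $\gamma >4$ makes the deflection continuous, and linear cosmological perturbation theory gives $\gamma $ close to $7$, with logarithmic corrections; see \cite{lc} for background.
\end{remark}

Fix a non-integer $\beta >0$ and a number $\nu $ such that
\begin{equation}
\beta <\frac{\gamma }{2}-2<\nu <\beta +\kappa ,\qquad \kappa :=\min (\beta ,1),  \label{par}
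\end{equation}
taking $\beta >1/2$ if $\gamma >5$. Then $\varphi \in C^{1+\beta }$ almost surely \cite{ls}. Under Condition \ref{condP}, $\EE\sum_{l}\Vert P_{lE}+P_{lB}\Vert _{C^{1}}<\infty $. Under Condition \ref{damp}, $P$ is smooth.

Let $\Psi $ be a finite set of smooth functions, supported in the unit disc of $\mathbb{R}^{2}$ and orthogonal to the polynomials of degree at most $\beta +1$. We call $(P,\varphi )$ \emph{$K$-regular} if the following two properties hold for all $0<h\leq 1/K$.

(R1) For every $x$, every orthonormal frame of $T_{x}\Sp$ and every symmetric $2\times 2$ matrix $S$ of unit Euclidean norm,
\begin{equation*}
\max_{\psi \in \Psi }\Big|\int \varphi (\exp _{x}hz)\sum_{i,k}S_{ik}\partial _{i}\partial _{k}\psi (z)\,dz\Big|\geq h^{1+\nu }.
\end{equation*}

(R2) Every cap of radius $h$ contains a point where
\begin{equation*}
J(x):=\big|\sin |\nabla \varphi (x)|\,\det \cP_{p}(x,\nabla \varphi (x))\big|\geq h^{12}.
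\end{equation*}

The first property says that $\varphi $ is rough everywhere and in every direction. The second says that $P$ is locally invertible on a quantitatively dense set.

\begin{proposition}
\label{reg}Assume Conditions \ref{condP} and \ref{condphi}. There is a choice of $\Psi $, depending only on $\gamma ,\beta ,\nu $, for which $(P,\varphi )$ is almost surely $K$-regular for all large $K$, and $(\Pi _{K}P,\varphi )$ is $K$-regular with probability tending to one.
\end{proposition}

\begin{proof}
Let $\Psi $ consist of $n$ linearly independent functions. A combination of the $n$ integrals in (R1), with a unit vector of coefficients, has the form $\int \varphi (\exp _{x}hz)\zeta (z)dz=\langle \varphi ,f\rangle $. Taking Fourier transforms shows that $\zeta \neq 0$. By compactness, uniformly in all the parameters,
\begin{equation*}
\Vert f\Vert _{L^{2}}\gtrsim h^{-1},\qquad \Vert \nabla f\Vert _{L^{2}}\lesssim h^{-2},\qquad \Vert f\Vert _{L^{1}}\lesssim 1.
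\end{equation*}
Choose $l_{0}$ with $C_{l\varphi }>0$ for $l\geq l_{0}$. For small $h$, half of $\Vert f\Vert _{L^{2}}^{2}$ lies in the degrees $l_{0}\leq l\leq C/h$. Therefore $\mathrm{Var}\langle \varphi ,f\rangle \geq h^{\gamma -2+o(1)}$. The probability that all $n$ integrals are smaller than $2h^{1+\nu }$ is thus at most $h^{n(\nu +2-\gamma /2)+o(1)}$.

For $2^{-j-1}\leq h\leq 2^{-j}$, take a net of mesh $2^{-j(\nu +2)}$ in the six parameters (point and frame, $h$, $S$). The integrals are Lipschitz in these parameters, with constant $O(\Vert \varphi \Vert _{C^{1}})$. If $n(\nu +2-\gamma /2)>6(\nu +2)$, the Borel--Cantelli lemma gives (R1) for all small $h$.

For (R2), fix $x$, condition on $\varphi $, and put $y=\Phi (x)$, $\rho =|\nabla \varphi (x)|$. In a frame at $y$, the covariant derivative of $P$ is a map $v\mapsto Z_{1}v+Z_{3}\overline{v}$. The Gaussian variables $Z_{1},P(y),Z_{3}$ have spins $1,2,3$, so by isotropy they are independent and circular. The variable $Z_{1}$ has positive variance, because spin lowering is injective on spin 2 fields. The derivative $\cP_{p}$ is the sum of the covariant derivative of $P$, composed with $d\exp _{x}$, and a holonomy term proportional to $P(y)$. Consequently
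\begin{equation*}
|\det \cP_{p}|=c\,\frac{|\sin \rho |}{\rho }\,\big||Z_{1}+m_{1}|^{2}-|Z_{3}+m_{3}|^{2}\big|,
\end{equation*}
where $m_{1},m_{3}$ depend only on $P(y)$ and $\nabla \varphi (x)$. The density of $|Z_{1}+m_{1}|^{2}$ is bounded uniformly in $m_{1}$. Also, $\nabla \varphi (x)$ is a nondegenerate Gaussian vector, so $\PP(|\sin \rho |\leq \varepsilon \text{ or }\rho \geq 1/\varepsilon )\lesssim \varepsilon $. It follows that
\begin{equation}
\PP(J(x)\leq \varepsilon ^{4})\lesssim \varepsilon .  \label{small}
\end{equation}
The constant depends on $P$ only through a lower bound for $\EE|Z_{1}|^{2}$, so it is uniform over $\Pi _{K}P$ for large $K$. Take $\varepsilon =2^{-3j}$ at the $O(2^{2j})$ points of a $2^{-j-2}$-net, and sum over $j$. This shows that (R2) fails with probability $O(1/K)$.
\end{proof}

\section{The Delensing Estimator}

Fix a compact set $\Omega _{0}\subseteq \Omega $, and a smooth function $\chi $, compactly supported in $\Omega $ and equal to one near $\Omega _{0}$. Let $X$ be a closed cap of positive radius, or the whole sphere. We shall estimate $P$ on $X$ when $X\subseteq \Phi (\Omega _{0})$. This inclusion is automatic for $\Omega _{0}=\Sp$. With missing observations, it holds as soon as $\Omega _{0}$ contains the closed $\Vert \nabla \varphi \Vert _{\infty }$-neighbourhood of $X$.

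Let $\iota (x,z)$ be the Dirac mass at $(x,z)\in \mathbb{R}^{3}\times \mathbb{R}^{9}$, viewed as an element of the Sobolev space $\mathcal{H}=H^{-10}(\mathbb{R}^{12})$. By the Fourier transform, $\iota $ is a $C^{3}$ map into $\mathcal{H}$ with bounded derivatives. The occupation measure of $F$ is
\begin{equation*}
I(F):=\int \chi (x)\,\iota (x,F(x))\,dx\in \mathcal{H}.
\end{equation*}
Put $\vartheta :=\min (\beta ,1/2)$ and $\theta :=3\vartheta /(1+\vartheta )$. Note that $0<\theta \leq 1$, and that $\theta =1$ when $\gamma >5$.

By adding independent noise, we split $Y$ into three copies $Y_{1},Y_{2},Y_{3}$ with independent noises of level $\sqrt{3}\sigma $. Let $S_{b}$ denote entrywise averaging over caps of radius $b$. Set $b_{0}=\sigma ^{1/(1+\vartheta )}$, $b=b_{0}^{3/2}$, $F_{0}=S_{b_{0}}Y_{1}$, and
\begin{equation*}
\widehat{I}:=\int \chi \Big\{\iota +\iota _{z}[Y_{2}-F_{0}]+\frac{1}{2}\iota _{zz}[S_{b}(Y_{2}-F_{0}),Y_{3}-F_{0}]\Big\}dx,
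\end{equation*}
where $\iota $ and its derivatives are evaluated at $(x,F_{0}(x))$. Corrections of this kind are classical in the estimation of integral functionals \cite{bm,kp}.

Let $\Theta _{K}$ be the set of pairs $(P^{\prime },\varphi ^{\prime })$ with $P^{\prime }=\Pi _{K}P^{\prime }$, $\Vert P^{\prime }\Vert _{\infty }\leq K$ and $\Vert \varphi ^{\prime }\Vert _{C^{1+\beta }}\leq K$. It is compact in $C^{0}\times C^{1}$. Our estimator is a measurable choice of
\begin{equation*}
(\widehat{P},\widehat{\varphi })\in \mathop{\rm argmin}_{(P^{\prime },\varphi ^{\prime })\in \Theta _{K}}\Vert I(\Lambda _{\nabla \varphi ^{\prime }}P^{\prime })-\widehat{I}\Vert _{\mathcal{H}}.
\end{equation*}
Given $K$, the spectra enter only through the choice of $\beta $.

\begin{theorem}
\label{main}Assume Conditions \ref{condP} and \ref{condphi}. There is a constant $C$, depending only on $\gamma ,\beta ,\nu ,X,\Omega _{0},\chi $, such that for any $K=K_{\sigma }\rightarrow \infty $,
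\begin{equation}
\PP\Big(X\subseteq \Phi (\Omega _{0}),\ \sup_{X}|\widehat{P}-P|>K^{C}\big(\sigma ^{\theta }+\Vert P-\Pi _{K}P\Vert _{\infty }\big)\Big)\rightarrow 0.  \label{oracle}
\end{equation}
If Condition \ref{damp} holds and $K=\lceil \log ^{2/a}(1/\sigma )\rceil $, the bound in (\ref{oracle}) may be replaced by
\begin{equation*}
\varepsilon _{\sigma }:=\sigma ^{\theta }\log ^{C_{1}}(1/\sigma )
\end{equation*}
for a deterministic $C_{1}$. In particular, $\varepsilon _{\sigma }=\sigma \log ^{C_{1}}(1/\sigma )$ when $\gamma >5$.
\end{theorem}

\begin{proof}
The argument combines a stochastic bound (Proposition \ref{func}) with a deterministic stability estimate (Proposition \ref{stab}); both are proved below. Put $F_{K}=\Lambda _{\nabla \varphi }\Pi _{K}P$. With probability tending to one, $(\Pi _{K}P,\varphi )$ belongs to $\Theta _{K}$ and is $K$-regular, and $\Vert \widehat{I}-I(F)\Vert _{\mathcal{H}}\leq K\sigma ^{\theta }$. On this event, by minimality,
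\begin{equation*}
\Vert I(\Lambda _{\nabla \widehat{\varphi }}\widehat{P})-I(F_{K})\Vert _{\mathcal{H}}\leq 2\Vert \widehat{I}-I(F_{K})\Vert _{\mathcal{H}}\lesssim K\sigma ^{\theta }+\Vert P-\Pi _{K}P\Vert _{\infty }.
\end{equation*}
Proposition \ref{stab} now gives (\ref{oracle}). Under Condition \ref{damp}, with the stated $K$, we have $\EE\Vert P-\Pi _{K}P\Vert _{\infty }\lesssim \sum_{l>K}l\exp (-l^{a}/2)=o(\sigma )$.
\end{proof}

\begin{proposition}
\label{func}Under Conditions \ref{condP} and \ref{condphi}, $\Vert \widehat{I}-I(F)\Vert _{\mathcal{H}}=O_{p}(\sigma ^{\theta })$.
\end{proposition}

\begin{proof}
We condition on $F$, which belongs to $C^{\vartheta }$; constants depend on its norm. Put $D=F-F_{0}$. For each $m$, and for $x,y$ near the support of $\chi $ at distance $\delta \leq b_{0}$,
\begin{equation*}
(\EE|D(x)|^{m})^{1/m}\lesssim b_{0}^{\vartheta }+\sigma /b_{0}\lesssim b_{0}^{\vartheta },\qquad (\EE|D(x)-D(y)|^{m})^{1/m}\lesssim \delta ^{\vartheta }.
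\end{equation*}
The second bound holds because the noise in the increment has variance $O(\sigma ^{2}b_{0}^{-3}\delta )=O(b_{0}^{2\vartheta -1}\delta )$, and $2\vartheta \leq 1$.

By Taylor's formula, $\EE(\widehat{I}\mid Y_{1})-I(F)$ is the sum of a remainder with expected norm $O(b_{0}^{3\vartheta })$ and of $\frac{1}{2}\int G[S_{b}D-D]$, where $G=\chi \iota _{zz}[\,\cdot \,,D]$. The kernel $k_{b}$ of $S_{b}$ is symmetric, so
\begin{equation*}
\int G[S_{b}D-D]=-\frac{1}{2}\iint k_{b}(x,y)\,(G(x)-G(y))[D(x)-D(y)]\,dxdy.
\end{equation*}
This has expected norm $O(b^{2\vartheta })=O(b_{0}^{3\vartheta })$.

The difference $\widehat{I}-\EE(\widehat{I}\mid Y_{1})$ consists of terms linear in one of the last two noises, and of one bilinear term. By the isometry for Hilbert-valued Wiener integrals, their root mean square norms are $O(\sigma )$ and $O(\sigma ^{2}/b)$ respectively. Since $\vartheta \leq 1/2$, both are $O(b_{0}^{3\vartheta })$. Finally, $b_{0}^{3\vartheta }=\sigma ^{\theta }$.
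\end{proof}

\begin{proposition}
\label{stab}There is $C$ with the following property. Let $K\geq C$, and let $(P,\varphi ),(P^{\prime },\varphi ^{\prime })\in \Theta _{K}$ have lensed fields $F,F^{\prime }$. If $(P,\varphi )$ is $K$-regular and $X\subseteq \Phi (\Omega _{0})$, then
\begin{equation*}
\sup_{X}|P^{\prime }-P|\leq K^{C}\Vert I(F^{\prime })-I(F)\Vert _{\mathcal{H}}.
\end{equation*}
\end{proposition}

The proof occupies the next three subsections.

\subsection{Consequences of Roughness}

We shall argue by contradiction along sequences, which avoids keeping track of exponents. All objects now depend on an index $n$, which we omit, and $K=K_{n}\rightarrow \infty $. Borrowing the terminology of \cite{col}, we call a quantity \emph{moderate} if it is $O(K^{m})$ for some $m$, and \emph{negligible} if it is $O(K^{-m})$ for every $m$. For functions, these bounds are uniform. A quantity which is not negligible has a moderate inverse along a subsequence. A smooth map is \emph{tame} if it is moderate together with its derivatives of each fixed order.

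A \emph{patch} $\cU$ is a cap whose radius has a moderate inverse, and $c\,\cU$ is the concentric cap with radius multiplied by $c$. The \emph{graph} is the set of points $(x,\nabla \varphi (x))$. \emph{Near the graph over $\cU$} means on $\{x\in \cU,\ |p-\nabla \varphi (x)|<K^{-m}\}$, for some fixed $m$. By the inverse function theorem, a tame map whose $p$-derivative has a moderate inverse at a point has a tame local inverse in $p$, on a neighbourhood whose radius has a moderate inverse.

Until the end of Subsection 5.3 we assume that $P,P^{\prime }$ are tame, that $\varphi ,\varphi ^{\prime }$ have moderate $C^{1+\beta }$ norms, and that $(P,\varphi )$ is $K$-regular. The lifts are then tame on each set $\{|p|\leq K^{m}\}$. By (R2) and H\"{o}lder continuity, every patch contains a \emph{good} patch, meaning one over which $1/\sin |p|$ and $\cP_{p}^{-1}$ are moderate near the graph.

Finally, we say that a map $V(x,p)\in T_{x}\Sp$ is \emph{almost closed} on $\cU$ if
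\begin{equation*}
\int V(x,\nabla \varphi (x))\wedge \nabla \psi (x)\,dx
\end{equation*}
is negligible for every tame $\psi $ compactly supported in $\cU$. This integral vanishes when $V(x,\nabla \varphi (x))$ is a gradient.

\begin{proposition}
\label{rough}Let $H$ and $V$ be tame near the graph over $\cU$, and let $c<1$.

(i) If $H$ is negligible on the graph, so is each derivative of $H$, over $c\,\cU$.

(ii) If $V$ is almost closed, then $V_{p}-\frac{1}{2}(\mathrm{tr}V_{p})I$ and each of its derivatives are negligible on the graph over $c\,\cU$.
\end{proposition}

\begin{proof}
Use normal coordinates at a point of $c\,\cU$, which may be chosen arbitrarily for each $n$. Identify vectors with 1-forms, so that the graph is $p=g(x):=(\partial _{1}\varphi ,\partial _{2}\varphi )$. Let $h=K^{-m}$, with $m$ large and fixed. The exponents $C$ below do not depend on $m$. We claim that, for scalar $H$ and $\psi \in \Psi $,
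\begin{equation}
\int H(hz,g(hz))\partial _{k}\psi \,dz=-\frac{1}{h}\sum_{i}H_{p_{i}}(0,g(0))\int \varphi (hz)\partial _{i}\partial _{k}\psi \,dz+O(K^{C}h^{\beta +\kappa }).  \label{exp}
\end{equation}
Indeed, let $g_{0}$ be the Taylor polynomial of $g$ of degree $\lfloor \beta \rfloor $. For $|x|\leq h$ we have $|g-g_{0}|\leq K^{C}h^{\beta }$ and $|g-g(0)|\leq K^{C}h^{\kappa }$. Hence
\begin{equation*}
H(x,g)=H(x,g_{0})+H_{p}(0,g(0))(g-g_{0})+O(K^{C}h^{\beta +\kappa }).
\end{equation*}
The tame function $H(x,g_{0}(x))$ is within $K^{C}h^{\beta +1}$ of a polynomial of degree $\lfloor \beta \rfloor +1$. Such polynomials are orthogonal to $\partial _{k}\psi $. An integration by parts now gives (\ref{exp}).

For (i), take $k=1$. The left-hand side of (\ref{exp}) is negligible. The symmetric matrix of the operator $\sum_{i}H_{p_{i}}\partial _{i}\partial _{1}$ has norm at least $|H_{p}|/\sqrt{2}$. By (R1),
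\begin{equation*}
|H_{p}(0,g(0))|\lesssim K^{C}h^{\beta +\kappa -\nu }+\text{negligible}.
\end{equation*}
As $m$ is arbitrary and $\nu <\beta +\kappa $, the derivative $H_{p}$ is negligible on the graph. By iteration, so are all the $p$-derivatives. Expanding in $p$ around $g(x)$, to an order $j$ with $j\kappa \geq 2$, we obtain
\begin{equation*}
|H(x,g(0))|\lesssim K^{C}h^{2}+\text{negligible}\qquad (|x|\leq h).
\end{equation*}
Thus $|H_{x}(0,g(0))|\lesssim K^{C}h+\text{negligible}$, and $H_{x}$ is negligible too. Induction on the order proves (i); at each step we shrink the patch by a factor as close to one as we like.

For (ii), test against $\psi (x/h)$, and apply (\ref{exp}) to $V_{1}\partial _{2}\psi -V_{2}\partial _{1}\psi $. The operator which acts on $\psi $ is now
\begin{equation*}
V_{1,p_{2}}\partial _{2}^{2}+(V_{1,p_{1}}-V_{2,p_{2}})\partial _{1}\partial _{2}-V_{2,p_{1}}\partial _{1}^{2}.
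\end{equation*}
By (R1), its three coefficients are negligible. Part (i) takes care of their derivatives.
\end{proof}

\subsection{Rigidity on the Sphere}

We next consider (\ref{id}) and (\ref{idlin}) for maps which are affine in $p$. Given $\lambda ,\mu \in \mathbb{R}$, $u,b\in \mathbb{R}^{2}$ and a $2\times 2$ matrix $N$, put $q=\lambda p+u$, $v=\mu p+u$, and
\begin{align*}
\cE(p)& :=[A(q)-\lambda A(p)+N+pb^{\top }]\,(w(q)-w(p)), \\
\cE_{1}(p)& :=[dA(p)v-\mu A(p)+N+pb^{\top }]\,dw(p)v.
\end{align*}

\begin{proposition}
\label{alg}Let $\lambda ,\mu ,u,b,N$, a point $p_{0}$, and $1/\sin |p_{0}|$ be moderate.

(i) Suppose that $1/\lambda $ and $1/\sin |\lambda p_{0}+u|$ are moderate, and that $\cE$ and each of its derivatives are negligible at $p_{0}$. Then $u$ is negligible. If $N$ is negligible as well, so is $\lambda -1$.

(ii) Suppose that $\cE_{1}$ and each of its derivatives are negligible at $p_{0}$. Then $u$ is negligible. If $N$ is negligible as well, so is $\mu $.
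\end{proposition}

\begin{proof}
We use the following principle. Let $f,f_{1},f_{2},\dots $ be fixed real polynomials in finitely many variables, and suppose that $f$ vanishes at all the common real zeros of the $f_{j}$. By the Hilbert basis theorem and the real Nullstellensatz \cite[Section 4.1]{bcr}, there is an identity
\begin{equation*}
f^{2m}+\sum_{i}s_{i}^{2}=\sum_{j\leq j_{0}}a_{j}f_{j}
\end{equation*}
with polynomials $s_{i},a_{j}$. Hence $f$ is negligible at any moderate point where each $f_{j}$ is negligible.

Write $\rho =|p|$, $\tau =\tan (\rho /2)$ and $k=\rho \cot \rho =\rho (1/\tau -\tau )/2$. Use primes for the same functions of $q$. Since $d\tau =\frac{1}{2}(1+\tau ^{2})d\rho $, every derivative of $\cE$ at $p_{0}$ is a fixed polynomial in $p_{0}$, the parameters, and the values of $\rho ^{\pm 1/2},\tau ^{\pm 1},\rho ^{\prime \pm 1/2},\tau ^{\prime \pm 1}$. All these are moderate, as is $\lambda ^{-1}$. We regard them as independent real variables. As the $f_{j}$ we take the derivatives of $\cE$, the relations $\rho ^{2}=|p_{0}|^{2}$ and $\rho ^{\prime 2}=|\lambda p_{0}+u|^{2}$, and the relations defining the inverses.

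A common real zero of the $f_{j}$ corresponds to a function $\cE$ with $\lambda \neq 0$, in which
\begin{equation*}
\tau =\tan \frac{\rho +s}{2},\qquad k=\rho \cot (\rho +s),\qquad \tau ^{\prime }=\tan \frac{\rho ^{\prime }+s^{\prime }}{2},\qquad k^{\prime }=\rho ^{\prime }\cot (\rho ^{\prime }+s^{\prime })
\end{equation*}
for some phases $s,s^{\prime }$, and whose Taylor series at $p_{0}$ is zero. The product of this function with $\sin ^{2}(\rho +s)\sin ^{2}(\rho ^{\prime }+s^{\prime })$ is analytic on the connected set $\mathbb{R}^{2}\setminus \{0,-u/\lambda \}$. Therefore $\cE\equiv 0$.

Choose $\rho _{\ast }>0$ with $\rho _{\ast }+s\in 2\pi \mathbb{Z}$, and let $e_{1},e_{2}$ be the radial and angular unit vectors at $p$. Suppose that $u\neq 0$. On the circle $\rho =\rho _{\ast }$, the function $\rho ^{\prime }$ takes each value at most twice. So this circle contains a point where $\rho ^{\prime }\sin (\rho ^{\prime }+s^{\prime })\neq 0$ and $u\cdot e_{2}\neq 0$. As $p$ approaches this point, $\tau \rightarrow 0$ and $|k|\rightarrow \infty $, while
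\begin{equation*}
\cE\cdot e_{2}=-\lambda k\,\frac{\tau ^{\prime }}{\rho ^{\prime }}\,u\cdot e_{2}+O(1).
\end{equation*}
This is unbounded, a contradiction. Hence $u=0$ at every common zero, and the principle shows that $u$ is negligible.

Now add the entries of $u$ and $N$ to the $f_{j}$. When these vanish,
\begin{equation*}
\cE=(1-\lambda +b\cdot p)\Big(\tan \frac{\lambda \rho \pm s^{\prime }}{2}-\tan \frac{\rho +s}{2}\Big)e_{1}.
\end{equation*}
If $\lambda \neq 1$, neither factor vanishes identically. Thus $\lambda =1$ at every common zero, and (i) follows.

The same reduction applies to (ii), without the primed variables. Let $v_{i}=v\cdot e_{i}$, and let a dot denote $d/d\rho $. Then
\begin{equation*}
dw(p)v=\dot{\tau}v_{1}e_{1}+\frac{\tau }{\rho }v_{2}e_{2},\qquad dA(p)v=\dot{k}v_{1}e_{2}e_{2}^{\top }+\frac{1-k}{\rho }v_{2}(e_{1}e_{2}^{\top }+e_{2}e_{1}^{\top }).
\end{equation*}
As $\rho \rightarrow \rho _{\ast }$, we have $k=\rho _{\ast }/(\rho -\rho _{\ast })+O(1)$ and $\tau =(\rho -\rho _{\ast })/2+O(|\rho -\rho _{\ast }|^{3})$. Therefore
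\begin{equation*}
\cE_{1}\cdot e_{2}=\frac{v_{1}v_{2}}{\rho }\big(\dot{k}\tau +(1-k)\dot{\tau}\big)+O(1)=-\frac{v_{1}v_{2}}{\rho -\rho _{\ast }}+O(1).
\end{equation*}
So $\cE_{1}\equiv 0$ implies $(\mu \rho _{\ast }+u\cdot e_{1})(u\cdot e_{2})=0$ in every direction, which forces $u=0$. If also $N=0$, then $\cE_{1}=\mu (b\cdot p-\mu )\dot{\tau}p$, which forces $\mu =0$.
\end{proof}

\begin{proposition}
\label{rigid}Let $\cU$ be a good patch, and let $T,V$ be tame near the graph over $\cU$ and almost closed.

(i) If $T$ satisfies (\ref{id}), and $T_{p}^{-1}$ and $1/\sin |T|$ are moderate, then $T(x,\nabla \varphi )-\nabla \varphi $ is negligible on $\frac{1}{2}\cU$.

(ii) If $V$ satisfies (\ref{idlin}), then $V(x,\nabla \varphi )$ is negligible on $\frac{1}{2}\cU$.
\end{proposition}

\begin{proof}
Put $\lambda (x,p)=\frac{1}{2}\mathrm{tr}T_{p}$ and $u(x,p)=T-\lambda p$. By Proposition \ref{rough}(ii), $T_{p}-\lambda I$ is negligible to all orders on the graph. In particular, $1/\lambda $ is moderate there. Since $\partial _{p_{1}}T_{2,p_{2}}=\partial _{p_{2}}T_{2,p_{1}}$, and similarly with the indices exchanged, $\lambda _{p}$ is negligible to all orders. Hence so is $u_{p}$.

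Take a point $(x,p_{0})$ of the graph, and freeze $\lambda $, $u$, $N=\nabla u$ and $b=\nabla \lambda $ at that point. Up to negligible errors, the $p$-derivatives of $T$ and $\nabla T$ at $p_{0}$, of every order, are those of $\lambda p+u$ and $N+pb^{\top }$. Differentiating (\ref{id}) in $p$, we see that the hypotheses of Proposition \ref{alg}(i) hold. The point is arbitrary, so $u$ is negligible on the graph over $\frac{3}{4}\cU$. By Proposition \ref{rough}(i), $N=\nabla u$ is negligible on the graph over $\frac{1}{2}\cU$. The second statement of Proposition \ref{alg}(i) now shows that $\lambda -1$ is negligible there, which proves (i).

The proof of (ii) is the same, with $\mu =\frac{1}{2}\mathrm{tr}V_{p}$ and Proposition \ref{alg}(ii).
\end{proof}

\subsection{Stability}

The first step excludes a distant solution, and the second gives the linear bound.

\begin{proposition}
\label{coarse}If $F^{\prime }-F$ is negligible on a patch $\cU$, then $\nabla \varphi ^{\prime }-\nabla \varphi $ is negligible on $\frac{1}{2}\cU$.
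\end{proposition}

\begin{proof}
Suppose not. By H\"{o}lder continuity, along a subsequence there is a good patch inside $\cU$ on which $1/|\nabla \varphi ^{\prime }-\nabla \varphi |$ is moderate. We shall shrink this patch several times.

Let $G(x,\cdot )$ be the tame local inverse of $\cP(x,\cdot )$ around the graph. The map $T^{\prime }(x,p):=G(x,\cP^{\prime }(x,p))$ is defined and tame near the graph of $\nabla \varphi ^{\prime }$, and $T^{\prime }(x,\nabla \varphi ^{\prime })-\nabla \varphi $ is negligible.

We check that $T_{p}^{\prime }$ has a moderate inverse at the centre of the patch. Formula (\ref{exp}) does not use (R1), so it applies to $\varphi ^{\prime }$, with $H=\xi \cdot T^{\prime }$ for a unit vector $\xi $. Up to a negligible error, its left-hand side for $k=1$ is $\int \xi \cdot g(hz)\,\partial _{1}\psi \,dz$. By (R1) for $\varphi $, this has modulus at least $h^{\nu }/\sqrt{2}$ for some $\psi \in \Psi $. Hence
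\begin{equation*}
h^{\nu }\lesssim K^{C}h^{\beta }|\xi ^{\top }T_{p}^{\prime }|+K^{C}h^{\beta +\kappa }+\text{negligible}.
\end{equation*}
Taking $h=K^{-m}$ with $m$ large and fixed proves the claim.

Thus $T^{\prime }$ has a tame local inverse $T$. It satisfies $\cP(x,p)=\cP^{\prime }(x,T(x,p))$, and $T(x,\nabla \varphi )-\nabla \varphi ^{\prime }$ is negligible. In particular, $T$ is almost closed and $\cP_{p}^{\prime }(x,T)$ is invertible.

The tame function $\sin ^{2}|T|$ is not negligible on the graph. Otherwise, by Proposition \ref{rough}(i) and composition with $T^{\prime }$, the function $q\mapsto \sin ^{2}|q|$ would be negligible at some point together with its second derivatives. This is impossible, because $(\sin ^{2})^{\prime \prime }=2-4\sin ^{2}$. So $1/\sin |T|$ is moderate over a smaller patch, along a further subsequence.

Propositions \ref{geom}(i) and \ref{rigid}(i) now show that $T(x,\nabla \varphi )-\nabla \varphi $ is negligible on a patch. Then so is $\nabla \varphi ^{\prime }-\nabla \varphi $, a contradiction.
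\end{proof}

\medskip
\begin{proof}[Proof of Proposition \ref{stab}]
Put $\eta =\sup_{X}|P^{\prime }-P|\leq 2K$ and $\delta =\Vert I(F^{\prime })-I(F)\Vert _{\mathcal{H}}$. If the statement fails, there is a sequence with $K_{n}\geq n$ and $\eta >K^{n}\delta $. Then $\delta $ and $\delta /\eta $ are negligible. The fields $P,P^{\prime }$ are tame, because they have degree at most $K$.

Testing the occupation measures against $\psi (x)z$, cut off outside $|z|\leq K+1$, shows that $\int \psi (F^{\prime }-F)$ is negligible for every tame $\psi $ supported where $\chi =1$. Since $F^{\prime }-F$ has a moderate $C^{\kappa }$ norm, it is negligible on a fixed neighbourhood of $\Omega _{0}$. By Proposition \ref{coarse}, $\nabla \varphi ^{\prime }-\nabla \varphi $ is negligible on a smaller fixed neighbourhood.

The field $Z:=(P^{\prime }-P)/\eta $ is tame on $X$. To see this, recall Videnskii's inequality \cite[Section 5.1]{be}: a trigonometric polynomial $f$ of degree $K$ satisfies $\sup |f^{\prime }|\lesssim K^{2}\sup |f|$ on any arc of fixed length. Applied to arcs of great circles in $X$, it gives $\sup_{X}|\nabla f|\lesssim K^{2}\sup_{X}|f|$ for the entries $f$ of $Z$. This can be iterated, because infinitesimal rotations preserve the degree.

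Hence $X$ contains a patch on which $|Z|\geq 1/2$. The centre of this patch is the image under $\Phi $ of a point of $\Omega _{0}$. By H\"{o}lder continuity, close to that point there is a good patch $\cU$ over which $\cZ$ is tame and $|\cZ|\geq 1/2$ near the graph. On $\cU$,
\begin{equation*}
\eta \cZ(x,\nabla \varphi )=\big(\cP^{\prime }(x,\nabla \varphi )-\cP^{\prime }(x,\nabla \varphi ^{\prime })\big)+\big(F^{\prime }-F\big),
\end{equation*}
so $\eta $ is negligible.

Therefore, after shrinking $\cU$, the map $\cP^{\prime }=\cP+\eta \cZ$ has a tame local inverse $G^{\prime }$ around the graph. With $V=-\cP_{p}^{-1}\cZ$, we have
\begin{equation}
G^{\prime }(x,F^{\prime })=\nabla \varphi ^{\prime },\qquad G^{\prime }(x,F)=\nabla \varphi +\eta V(x,\nabla \varphi )+O(K^{C}\eta ^{2}).  \label{lin}
\end{equation}
Let $\psi $ be tame and compactly supported in $\cU$. The function $G^{\prime }(x,z)\wedge \nabla \psi (x)$ can be cut off away from the graphs of $F$ and $F^{\prime }$, and extended to $\mathbb{R}^{12}$ with a moderate $H^{10}$ norm. Testing the occupation measures against it gives
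\begin{equation*}
\int \big(G^{\prime }(x,F)-G^{\prime }(x,F^{\prime })\big)\wedge \nabla \psi \,dx=O(K^{C}\delta ).
\end{equation*}
The two gradients in (\ref{lin}) contribute nothing to this integral. Thus
\begin{equation*}
\int V(x,\nabla \varphi )\wedge \nabla \psi \,dx=O\big(K^{C}(\delta /\eta +\eta )\big),
\end{equation*}
and $V$ is almost closed. By Propositions \ref{geom}(ii) and \ref{rigid}(ii), $V$ is negligible on the graph over $\frac{1}{2}\cU$. Then so is $\cZ=-\cP_{p}V$, which contradicts $|\cZ|\geq 1/2$.
\end{proof}

\medskip
This completes the proof of Theorem \ref{main}. Without noise, the reconstruction is exact and there are no degenerate modes.

\begin{theorem}
\label{exact}Under Conditions \ref{condP}, \ref{condphi} and \ref{damp}, the following holds almost surely. If $P^{\prime }$ is any smooth spin 2 field, $\varphi ^{\prime }\in C^{1+\beta }$, and $\Lambda _{\nabla \varphi ^{\prime }}P^{\prime }=\Lambda _{\nabla \varphi }P$ on an open set $\Omega $, then $\nabla \varphi ^{\prime }=\nabla \varphi $ on $\Omega $ and $P^{\prime }=P$ on $\Phi (\Omega )$.
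\end{theorem}

\begin{proof}
By Proposition \ref{reg}, we can apply Proposition \ref{coarse} to constant sequences of fields, with $K_{n}=n$, on each cap in $\Omega $. A negligible constant is zero. Equality of the deflections then gives equality of the fields.
\end{proof}

\begin{remark}
For power-law spectra, as in \cite{glm}, we have $\EE\Vert P-\Pi _{K}P\Vert _{\infty }\lesssim K^{2-\alpha /2}$. The error in (\ref{oracle}) can then be made $O_{p}(\sigma ^{\theta (1-2C/(\alpha -4))})$, which is informative for large $\alpha $.
\end{remark}

\begin{remark}
A finite beam does not create a floor either. Suppose that $\Omega _{0}=\Sp$, and that $F$ is convolved with a known isotropic beam with non-zero coefficients before the noise is added. A spectral cut-off estimator of $F$ is consistent in $L^{2}$, so $I(F)$ can be estimated consistently. Under Condition \ref{damp}, the proof of Theorem \ref{main} then gives a uniformly consistent $\widehat{P}$, provided that $K$ grows slowly enough.
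\end{remark}

\section{Detection of Primordial $B$-Modes}

In this Section we take $\Omega =\Omega _{0}=X=\Sp$ and
\begin{equation}
P=P_{E}+\sqrt{r}\,P_{B},\qquad 0\leq r\leq 1.  \label{alt}
\end{equation}
Here $P_{E}$ and $P_{B}$ are independent fields of pure $E$ and pure $B$ type, each satisfying Conditions \ref{condP} and \ref{damp}. The parameter $r$ plays the role of the tensor-to-scalar ratio. We test $r=0$ against $r=r_{\sigma }$.

\begin{theorem}
\label{detect}Assume Condition \ref{condphi}.

(i) There is $C_{2}$ such that, if $r_{\sigma }\geq \sigma ^{2\theta }\log ^{C_{2}}(1/\sigma )$, some test has both error probabilities tending to zero. In particular, every fixed $r>0$ is detectable.

(ii) If $r_{\sigma }=o(\sigma ^{2})$, the sum of the error probabilities of any test tends to one.

For $\gamma >5$, the detection threshold is thus $\sigma ^{2}$ up to logarithmic factors.
\end{theorem}

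\begin{proof}
Theorem \ref{main} holds uniformly in $r$. Indeed, the norms of $P$ are bounded in terms of those of $P_{E}$ and $P_{B}$, and the variance of $Z_{1}$ in (\ref{small}) is at least the contribution of $P_{E}$. Reject $r=0$ when the $B$ part of $\widehat{P}$ has $L^{2}$ norm larger than $\sqrt{4\pi }\varepsilon _{\sigma }$. With probability tending to one, this norm is within $\sqrt{4\pi }\varepsilon _{\sigma }$ of $\sqrt{r}\Vert P_{B}\Vert _{L^{2}}$. This proves (i), with $C_{2}=2C_{1}+1$.

For (ii), condition on $P_{E},P_{B},\varphi $. The total variation distance between the two laws of $Y$ is at most $\sqrt{r}\Vert \Lambda _{\nabla \varphi }P_{B}\Vert _{L^{2}}/\sigma $. By isotropy and independence, $\EE\Vert \Lambda _{\nabla \varphi }P_{B}\Vert _{L^{2}}^{2}=\EE\Vert P_{B}\Vert _{L^{2}}^{2}$.
\end{proof}

\begin{remark}
With missing observations, (i) remains true on the event $X\subseteq \Phi (\Omega _{0})$. One uses the statistic $\langle \widehat{P},\Upsilon \rangle $, where $\Upsilon $ is $i$ times the traceless Hessian of a smooth real function supported in $X$. This field is of pure $B$ type, and it can be chosen so that $\langle P_{B},\Upsilon \rangle $ has positive variance.
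\end{remark}

The unlensed spectra can also be estimated separately, with the variance of an ideal experiment. Put $\widehat{C}_{lB}:=\Vert \widehat{P}_{lB}\Vert _{L^{2}}^{2}/(2l+1)$.

\begin{corollary}
Assume Conditions \ref{condP}, \ref{condphi} and \ref{damp}. If $l=l_{\sigma }\rightarrow \infty $ and $\varepsilon _{\sigma }^{2}=o(C_{lB})$, then
\begin{equation*}
\sqrt{\frac{2l+1}{2}}\Big(\frac{\widehat{C}_{lB}}{C_{lB}}-1\Big)\rightarrow _{d}N(0,1).
\end{equation*}
The same holds with $E$ in place of $B$.
\end{corollary}

\begin{proof}
The variable $\Vert P_{lB}\Vert _{L^{2}}^{2}/C_{lB}$ is $\chi _{2l+1}^{2}$. By Theorem \ref{main}, $\Vert \widehat{P}_{lB}-P_{lB}\Vert _{L^{2}}=o_{p}(\sqrt{C_{lB}})$. Replacing $P$ by $\widehat{P}$ therefore changes this variable by $o_{p}(\sqrt{l})$.
\end{proof}

\section{The Cost of Lensing}

The simulations of \cite{sh} suggest that residual lensing eventually dominates the detector noise. It was also suggested in \cite{hs} that a curl component of the deflection could become the limiting factor. We prove a version of each statement. We take $\Omega =\Sp$; the bounds then hold for every smaller $\Omega $.

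\subsection{A Logarithmic Loss is Necessary}

Let $\Upsilon $ be a real $E$- or $B$-mode of fixed degree and unit norm. Without lensing, $\langle P,\Upsilon \rangle $ is estimated with error $O_{p}(\sigma )$. With lensing this is impossible, even when the lens is weak.

\begin{theorem}
Assume Conditions \ref{condP}, \ref{condphi} and \ref{damp}, with $\gamma >6$. Suppose that $C_{lE},C_{lB}\gtrsim \exp (-l^{a^{\prime }})$ for some $a^{\prime }$ and all $l\geq 2$. Let $\mathcal{W}=\{\Vert \varphi \Vert _{C^{2}}<\varepsilon _{0}\}$, where $\varepsilon _{0}$ is a small absolute constant. For every $0<c<1/a^{\prime }$ and every estimator $\widehat{a}$,
\begin{equation*}
\pi _{\sigma }:=\PP\big(\mathcal{W},\ |\widehat{a}(Y)-\langle P,\Upsilon \rangle |\leq \sigma \log ^{c}(1/\sigma )\big)\rightarrow 0.
\end{equation*}
\end{theorem}

\begin{proof}
Take a zonal harmonic $\psi $, of a degree $l\geq 1$ with $C_{l\varphi }>0$, normalized to have Hessian $I$ at its pole $x_{0}$. On $\mathcal{W}$, which has positive probability, $\Phi $ is a $C^{1}$ diffeomorphism with derivative close to the identity. Define there
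\begin{equation*}
MP:=\Lambda _{\nabla \varphi }^{-1}\big[\cP_{p}(\cdot ,\nabla \varphi )\nabla \psi \big]=\nabla _{v}P+ifP,
\end{equation*}
and put $M=0$ outside $\mathcal{W}$. The vector field $v$, given by $v\circ \Phi =d\exp (\nabla \psi )$, and the real holonomy coefficient $f$ are $C^{1}$ and depend only on $\varphi $.

At $y_{0}=\Phi (x_{0})$, both $v$ and $f$ vanish, while $\mathrm{div}\,v$ is close to $2$. Hence the continuous field $M^{\ast }\Upsilon $ takes the value $-(\mathrm{div}\,v)\Upsilon (y_{0})$ at $y_{0}$. This is almost surely non-zero, since $y_{0}$ has a density. All the coefficients of $P$ have positive variance, so $\langle MP,\Upsilon \rangle \neq 0$ almost surely on $\mathcal{W}$.

Choose $c<c_{1}<c_{2}<1/a^{\prime }$. Put $L=\log ^{c_{2}}(1/\sigma )$ and $t=j\sigma \log ^{c_{1}}(1/\sigma )$, where $j$ is a fixed integer. Consider
\begin{equation*}
\varphi _{t}=\varphi +t\psi ,\qquad P_{t}=P-t\,\Pi _{L}MP.
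\end{equation*}
Since $MP\in C^{1}$, Taylor's formula gives, on $\mathcal{W}$,
\begin{equation}
\Vert \Lambda _{\nabla \varphi _{t}}P_{t}-\Lambda _{\nabla \varphi }P\Vert _{L^{2}}=O_{p}(t/L+t^{2}L^{C})=o_{p}(\sigma ).  \label{same}
\end{equation}

Next, the laws of $(\varphi _{t},P_{t})$ and $(\varphi ,P)$ merge in total variation. Indeed, condition on $\varphi $ and on the modes of $P$ above $L$. The $O(L^{2})$ remaining standardized coefficients undergo an affine map. Its distance from the identity is $O_{p}(tL^{C}\exp (L^{a^{\prime }}))$, where the bound is $\sigma ^{1-o(1)}$. The formula for the Kullback divergence between Gaussian laws then applies. The further shift by $t\psi $ is a Cameron--Martin shift tending to zero. As $\mathcal{W}$ is an open condition, it also changes this event by a set of vanishing probability.

We may therefore compute $\pi _{\sigma }$ with $(\varphi _{t},P_{t})$ in place of $(\varphi ,P)$, and use (\ref{same}) to return to the data $Y$. This gives
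\begin{equation*}
\pi _{\sigma }=\PP\big(\mathcal{W},\ |\widehat{a}(Y)-\langle P,\Upsilon \rangle +t\langle MP,\Upsilon \rangle |\leq \sigma \log ^{c}(1/\sigma )\big)+o(1).
\end{equation*}
For $j=1,\dots ,n$ these events are disjoint, outside a set of vanishing probability. Thus $\limsup \pi _{\sigma }\leq 1/n$ for every $n$.
\end{proof}

\subsection{Detection with a Curl Component}

We now replace $\nabla \varphi $ in (\ref{model}) by $d=\nabla \varphi +\nabla ^{\perp }\omega $, where $\nabla ^{\perp }$ is the gradient rotated by a right angle. The potentials $\varphi ,\omega $ are centred isotropic Gaussian fields, independent of each other and of $(P_{E},P_{B},W)$. We assume that both spectra lie between $cl^{-\gamma _{1}}$ and $Cl^{-\gamma _{0}}$ for all $l\geq 1$, where $\gamma _{1}\geq \gamma _{0}>6$. The curl component may have an arbitrarily small amplitude and an arbitrarily steep power-law spectrum.

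\begin{theorem}
Let $P$ be as in (\ref{alt}). There is $c_{0}>0$ such that, if $r_{\sigma }\leq \sigma ^{2-c_{0}}$, the sum of the error probabilities of any test tends to one. This holds even if $P_{E}$ is known.
\end{theorem}

\begin{proof}
Let $\cP_{B}$ be the lift of $P_{B}$, and put $F_{t}=\Lambda _{d}(P_{E}+tP_{B})$ for $0\leq t\leq 1$. Given a test $\mathcal{T}(Y,P_{E})\in \lbrack 0,1]$, let $g(F)$ be the mean of $\mathcal{T}(F+\sigma W,P_{E})$ over $W$. By the Cameron--Martin formula, $g$ is smooth on $L^{2}$ and $\Vert Dg\Vert \leq 1/\sigma $. We shall bound
\begin{equation*}
\frac{d}{dt}\EE g(F_{t})=\EE\,Dg(F_{t})[\cP_{B}(\cdot ,d)].
\end{equation*}

Let $M$ be the $p$-derivative of the lift of $P_{E}+tP_{B}$, evaluated at $(x,d(x))$. For $0<\varepsilon <1$ and $L\geq 1$, define the vector fields
\begin{equation*}
V=M^{\top }(MM^{\top }+\varepsilon ^{2})^{-1}\cP_{B}(\cdot ,d),\qquad v=\Pi _{L}V,
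\end{equation*}
where $\Pi _{L}$ now projects on vector spherical harmonics. Then
\begin{equation*}
\cP_{B}(\cdot ,d)-Mv=\varepsilon ^{2}(MM^{\top }+\varepsilon ^{2})^{-1}\cP_{B}(\cdot ,d)+M(V-v).
\end{equation*}
The norms $\Vert d\Vert _{C^{1}}$, $\Vert P_{E}\Vert _{C^{2}}$ and $\Vert P_{B}\Vert _{C^{2}}$ have moments of all orders. The bound (\ref{small}) holds with $d$ in place of $\nabla \varphi $, uniformly in $t$. So, at each $x$, the least singular value of $M$ exceeds $\varepsilon ^{1/2}$ outside an event of probability $O(\varepsilon ^{c})$. The first term on the right therefore has expected $L^{2}$ norm $O(\varepsilon ^{c})$. The $H^{1}$ norm of $V$ has root mean square $O(\varepsilon ^{-C})$, so the second term has expected norm $O(\varepsilon ^{-C}/L)$.

It remains to treat $Mv$. Let $d_{k},v_{k}$ be the $O(L^{2})$ coordinates of $d,v$ in a real basis of vector harmonics of degree at most $L$. The $d_{k}$ are independent Gaussian variables, with variances $s_{k}^{2}\gtrsim L^{-\gamma _{1}}$; this is where the curl component is used. Gaussian integration by parts gives
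\begin{equation*}
\EE\,Dg(F_{t})[Mv]=\EE\sum_{k}v_{k}\frac{\partial g(F_{t})}{\partial d_{k}}=\EE\,g(F_{t})\sum_{k}\Big(\frac{v_{k}d_{k}}{s_{k}^{2}}-\frac{\partial v_{k}}{\partial d_{k}}\Big)=O((L/\varepsilon )^{C}).
\end{equation*}
Altogether,
\begin{equation*}
|\EE g(F_{\sqrt{r}})-\EE g(F_{0})|\lesssim \sqrt{r}\,\Big(\frac{\varepsilon ^{c}+\varepsilon ^{-C}/L}{\sigma }+(L/\varepsilon )^{C}\Big).
\end{equation*}
Take $L=\varepsilon ^{-C-c}$, and let $\varepsilon $ be a sufficiently small positive power of $\sigma $. The right-hand side becomes $O(\sqrt{r}\,\sigma ^{c_{0}-1})$ for some $c_{0}>0$, and it tends to zero when $r\leq \sigma ^{2-c_{0}}$.
\end{proof}

\medskip
We close with the limits of these results. They are asymptotic, they ignore foregrounds, and the estimator is not meant as a practical algorithm. Our proof does not compute the exponent of the logarithm in Theorem \ref{main}, and we do not know whether a logarithm is needed in Theorem \ref{detect}. We have also not determined the optimal rate for $4<\gamma \leq 5$, or the exact threshold in the presence of a curl component.

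\end{document}
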